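# Simple Pricing for a Pooled Cloud: Doubly Logarithmic Capacity Is Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cloud provider would like to post an hourly price list and answer every customer on the spot. We determine how much welfare this costs. Jobs arrive at a pool of $m$ servers with private lengths and private values that decline with delay. Their types are independent, demand may vary arbitrarily over time, and a job loses all value $L$ steps after it arrives. With $\Lambda=\ln\ln L$, we show that the best approximation of the offline optimal welfare by an algorithm that commits on arrival is
$$\Theta\left(1+\frac{\Lambda}{m\ln(2+\Lambda/m)}\right).$$
It is attained by posting one static price per time step, together with an admission rule. For fixed $\varepsilon$, a pool of $\Theta(\log\log L)$ servers is necessary and sufficient for a $1-\varepsilon$ fraction of the optimum, and $O((\log\log L)^2)$ servers give this in dominant strategies. Earlier near-optimal guarantees for time-varying demand from jobs that can wait need at least logarithmically many servers. The same bounds govern the online simulation of any offline mechanism, for welfare and revenue simultaneously.

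## 1 Introduction

Cloud capacity is usually sold by the hour. A customer states how long a machine is needed, pays the sum of the hourly prices, and learns immediately whether the request is accepted. A planner who saw all demand in advance could do better by postponing patient jobs and keeping room for valuable ones. We ask how large a cloud must be before this advantage disappears.

Kash, Key and Suksompong [15] showed that one price per time step earns half of the offline optimal welfare on a single server. In their model demand is stationary, at most one job arrives per step, and no job waits. They asked what happens when any server can take any job and when several jobs can arrive together. They also asked whether welfare and revenue can be approximated at once.

We study a pool with simultaneous arrivals, and we also let demand change over time and let jobs wait. These last two features make the problem hard. The provider now has to promise future capacity, and one overbooked step can block a long job. Known near-optimal guarantees for this situation require a number of servers that is polynomial in the longest job length or logarithmic in the horizon.

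We show that the right number is doubly logarithmic. Let $L$ bound the time from a job's arrival to its last useful completion. For every fixed $\varepsilon$, static prices obtain a $1-\varepsilon$ fraction of the offline optimal welfare with $O(\log\log L)$ servers, and no online algorithm obtains even a constant fraction with $o(\log\log L)$ servers. We find the optimal ratio for every pool size, up to a constant factor. Hence a more elaborate tariff cannot improve on hourly prices by more than a constant in the worst case. We make no assumption on the range of values, on their correlation with lengths, or on slack in deadlines, and we never interrupt a job.

The gain comes from a freedom that every on-demand provider has: a job that is ready can be run earlier than promised. Our scheme is Bayesian incentive compatible for every pool size. With $O((\log\log L)^2)$ servers it can decide on admission before seeing the request, which makes it truthful in dominant strategies. The same method turns any offline mechanism into an online one that keeps the same fraction of both its welfare and its revenue.

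### 1.1 Related work

The closest work is on time-of-use pricing. Chawla et al. [5] obtained a $1-\varepsilon$ fraction of the optimal welfare with $O(L^6\varepsilon^{-3}\log(1/\varepsilon))$ servers, where $L$ is the longest job length. Over a horizon $T$, a union bound gives the same with $O(\varepsilon^{-2}\log(T/\varepsilon))$ servers (see, e.g., [13]). Chawla, Miller and Teng [6] used bundle prices to obtain a ratio of $O(\log L/\log\log L)$ on one server and a constant ratio on $\log L$ servers. Building on Im and Wang [14], they also proved a lower bound of $\Omega(\log L/(m\log\log L))$. Babaioff et al. [3] extended this approach to jobs with uncertain requirements.

The models of [5, 6] are more general than ours: the arrival order is adversarial, and a customer may reserve time for a job that is not yet ready. The lower bound of [6] shows that our guarantees are impossible in that generality. We show that jobs that are ready on arrival are exponentially easier, and no easier than that.

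For adversarial jobs, Lucier et al. [18] ruled out any guarantee under commitment on arrival. Azar et al. [2] obtained constant ratios by assuming slack and delaying the commitment. We follow their convention of releasing a result at the reported deadline. A talk abstract by Dehghani [7] announces a logarithmic ratio for stochastic jobs with commitment, and [15] credits Dehghani, Kash and Key with a constant ratio in a stochastic model. We have not seen that work, but Theorem 3 excludes a constant ratio in our model. When jobs cannot wait, guarantees independent of $L$ are known [8, 11, 17, 20].

Several of our tools are standard. Booking rules are online contention resolution schemes [10] that may move a request, and we derive mechanisms from them as Alaei [1] does. Our prices are the dual prices used in [5]. The proofs also use an exponential congestion potential [21], ranking by longest chains [19], linear grouping [12] and online interval coloring [16]. Our lower bound places a tree instance in the style of [6, 14] on a logarithmic time axis. The main new ingredient is Lemma 6.

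## 2 Preliminaries

Time is discrete, and $[a,b)$ denotes the steps $a,\dots,b-1$. There are $m$ identical servers. The *load* of a family of intervals at step $u$ is the number of them that contain $u$. A family whose load never exceeds $m$ can be run without interruption, by giving each job a free server when it starts.

Jobs $1,\dots,n$ arrive in this order at known times $0\le r_1\le\dots\le r_n$. The private type of job $i$ consists of a length $\ell_i$ and a nonincreasing value $v_i(d)\ge0$ for receiving its result at time $d$. The value $v_i\equiv0$ represents a job that does not appear. Types are drawn independently from known distributions with finite support, which may differ across jobs. We assume that $v_i(d)=0$ for $d>r_i+L$, where $L\ge16$. Let OPT be the expected welfare of the best schedule in hindsight, and write
$$\Lambda=\ln\ln L,\qquad \varphi(m,L)=1+\frac{\Lambda}{m\ln(2+\Lambda/m)}.$$

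A *request* of job $i$ is either empty or an interval $[s,s+\ell)\subseteq[r_i,r_i+L)$. A *placement* of this request is an interval of length $\ell$ that starts at some time between $r_i$ and $s$.

A *time-of-use scheme* posts prices $p(u)\ge0$ in advance. Each job makes one request when it arrives, without observing the other jobs. The provider immediately and irrevocably rejects the request or places it. If it is placed, the job pays $\sum_{u\in[s,s+\ell)}p(u)$ and, provided that $\ell\ge\ell_i$, receives its result at time $s+\ell$. Being run early therefore does not affect the job's utility.

A *favorite* request is one that maximizes the job's utility if accepted. As in [5], ties are broken as the provider recommends. A scheme is *Bayesian incentive compatible* if a favorite request maximizes a job's expected utility when the other jobs behave in this way. It is *truthful in dominant strategies* if a favorite is optimal for all behavior of the others and all random choices.

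A *demand* is a sequence of independent random requests $R_1,\dots,R_n$ whose expected load is at most $m$ at every step. A *booking rule* knows their distributions. It rejects or places each request on arrival, and always keeps the load of the placements at most $m$. It has *rate* $\alpha$ if every nonempty request that job $i$ could make is accepted with probability exactly $\alpha$ when the earlier jobs follow their distributions. It is *blind* if the decision to accept job $i$ does not depend on $R_i$.

## 3 Pricing a Pool

This section contains our results on welfare and revenue. Subsection 3.1 treats stationary demand. Subsection 3.2 gives the general guarantee, and Subsection 3.3 shows that it is tight. Subsection 3.4 covers revenue and jobs of unlimited patience.

### 3.1 Warm-Up: Stationary Demand

Suppose that the same list of independent potential jobs arrives at every step. Then the argument of [15], which follows [9], carries over to a pool.

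Let $v$ denote a job's value for an immediate start. Let $V$ be the largest expected value per step from accepting each type with some probability, subject to an expected accepted length of at most $m$ per step. This bounds the long-run offline welfare per step. Sell immediate starts at the flat price $p=V/(2m)$ per step, and let $y_t$ be the probability that all servers are busy in step $t$.

The expected revenue for step $t$ is at least $pmy_t$. A job arriving at $t$ finds a free server with probability at least $1-y_t$, independently of its type. The jobs arriving at $t$ thus have total expected utility at least
$$(1-y_t)\sum\mathbb E(v-p\ell)^+\ge(1-y_t)(V-pm).$$
Revenue and utility add up to at least $V/2$.

Here nothing is promised ahead of time. When demand varies, the provider must move work out of the peaks, so it must make such promises.

### 3.2 General Approximation

All our guarantees follow from the next theorem, which is proved in Section 4.

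**Theorem 1.** *There is a universal constant $C$ such that, for every demand and every $\varepsilon\in(0,1/2]$, there exists*

*(a) a booking rule of rate $1/(C\varphi(m,L))$;*

*(b) a booking rule of rate $1-\varepsilon$, if $m\ge C\varepsilon^{-3}\ln^2(1/\varepsilon)\,(\Lambda+\ln(1/\varepsilon))$;*

*(c) a blind booking rule of rate $1-\varepsilon$, if $m\ge C\varepsilon^{-3}\ln(1/\varepsilon)\,(\Lambda+\ln(1/\varepsilon))^2$.*

Combining it with market-clearing prices gives our main result.

**Theorem 2.** *For every instance, some Bayesian incentive compatible time-of-use scheme has expected welfare at least $\mathrm{OPT}/(C\varphi(m,L))$. Under condition (b) of Theorem 1, the welfare is at least $(1-\varepsilon)\mathrm{OPT}$. Under condition (c), this welfare is achieved by a scheme that is truthful in dominant strategies.*

*Proof.* Consider the linear program that assigns to each type of each job a distribution over the empty request and the requests of that type's length. It maximizes the total expected value, subject to an expected load of at most $m$ at every step. Conditioning the optimal schedule on each job's type gives a feasible solution, so an optimal solution $x$ has value at least OPT.

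Let $p(u)\ge0$ be optimal dual variables for the load constraints. By duality, $x$ maximizes expected value minus expected payment when these constraints are removed. That problem separates over types. Moreover, a request longer than $\ell_i$ is no better than its last $\ell_i$ steps. Hence $x$ uses only favorite requests. Breaking ties according to $x$ produces a demand.

Apply a booking rule of rate $\alpha$ to this demand. The expected welfare is at least $\alpha\,\mathrm{OPT}$. The expected utility of every request is $\alpha$ times its utility if accepted, so a favorite is optimal. If the rule is blind, a job cannot influence its acceptance, so a favorite is optimal in every realization. ∎

Dominant strategies are available for every $m$ if prices may change. Let $W_i(S)$ be the best expected welfare obtainable online from jobs $i,\dots,n$ when the intervals $S$ are booked. Offering job $i$ each feasible interval $I$ at price $W_{i+1}(S)-W_{i+1}(S+I)$ implements the optimal online algorithm. This observation is standard (see [4]).

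### 3.3 Tightness

The dependence on $m$ and $L$ cannot be improved, even by algorithms with much more freedom.

**Theorem 3.** *For all $m\ge1$ and $L\ge16$, there is an instance on which every algorithm that accepts or rejects jobs on arrival has expected welfare $O(\mathrm{OPT}/\varphi(m,L))$. In this instance at most one job arrives per step, and each job has a constant value up to a deadline. The bound holds even if the algorithm ignores incentives, may preempt and migrate jobs, and promises only to finish accepted jobs by their deadlines.*

The proof uses jobs whose lengths and laxities lie on a geometric scale. On a logarithmic time axis, such jobs behave like fixed intervals. We arrange these intervals in a tree and reveal it from the leaves upward. The details are in Appendix C.

In particular, the optimal ratio on one server is $\Theta(\log\log L/\log\log\log L)$. The loss is caused by commitment. Without it, we could draw the requests from $x$, discard each with probability $1/2$, and start a surviving request if a server is free at its start time. By Markov's inequality this earns at least $\mathrm{OPT}/4$.

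### 3.4 Extensions

An *offline mechanism* collects all types and then chooses a feasible schedule, delivery times and payments. We take job $i$'s interval, if it has one, to lie in $[r_i,r_i+L)$.

**Theorem 4.** *Let $\alpha$ be a rate provided by Theorem 1. For every Bayesian incentive compatible, interim individually rational offline mechanism, there is an online mechanism with the same two properties that commits on arrival and has exactly $\alpha$ times its expected welfare and $\alpha$ times its expected revenue. The order $1/\varphi(m,L)$ is also optimal for revenue alone.*

*Proof.* When job $i$ reports its type, draw fresh types for all other jobs and run the offline mechanism. Let $R_i$ be the interval it gives to job $i$. These requests are independent. Each is distributed as job $i$'s interval in a feasible schedule, so they form a demand.

Submit $R_i$ to the booking rule, accepting an empty request with probability $\alpha$. On acceptance, use the simulated delivery time and payment. Otherwise the job receives and pays nothing. For every type and every report, the expected value and the expected payment are $\alpha$ times their offline counterparts.

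In the instance of Theorem 3, each job has only one nonzero type. An offline mechanism can therefore schedule optimally and charge each scheduled job its value, earning OPT. The revenue of an individually rational online mechanism is at most its welfare. ∎

This mechanism inherits the payments of the offline one, so it need not be a time-of-use scheme. We next remove the bound on waiting times.

**Theorem 5.** *Parts (a) and (b) of Theorem 1, and their consequences in Theorems 2 and 4, remain true with a larger $C$ when $L$ bounds only the lengths of requests and the horizon is arbitrary and finite.*

*Proof.* Cut time into periods of length $W=\lceil 2L/\varepsilon\rceil$, with a uniformly random offset. Reject any request that crosses a boundary, which happens with probability at most $\varepsilon/2$. For each period, the requests inside it form a demand, in which we treat a job that arrives before the period as arriving at its first step.

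Run a separate booking rule for each period, with $W$ in place of $L$ and $\varepsilon/2$ in place of $\varepsilon$. Placements stay inside their periods, and $\ln\ln W=O(\Lambda+\ln(1/\varepsilon))$. For part (a), take $\varepsilon=1/2$. Additional random rejections make the rate exact. ∎

## 4 Booking Requests

In this section we prove Theorem 1. Subsection 4.1 ignores the capacity and shows how to place almost every request while keeping the promised load small. Subsection 4.2 then enforces the capacity.

### 4.1 Keeping the Peak Low

A *placement rule* drops or places each request on arrival, with no constraint on the load. The *peak* $P_i$ is the maximum load of the placements of jobs $1,\dots,i-1$ over all steps $u\ge r_i$. Note that $P_i$ is independent of $R_i$.

**Lemma 6.** *Let $\varepsilon,\delta\in(0,1/2]$, $F\ge1+\varepsilon$ and $\rho\ge1$, and put $\lambda=\ln\frac{\rho\ln L}{\varepsilon\delta}$. For independent requests of expected load at most $\rho$, there is a placement rule such that, for every $i$:*

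*(i) conditional on any nonempty value of $R_i$, job $i$ is dropped with probability at most $\delta$;*

*(ii) with probability at least $1-\delta$,*
$$P_i\le F^6(\rho+2)+C_0\left(1+\frac{\lambda}{\ln F}\right)\frac1\varepsilon\,\ln\frac1\varepsilon\,\ln\frac1{\varepsilon\delta},$$
*where $C_0$ is a universal constant.*

A union bound over future steps would cost $\log L$ servers. To avoid it, we round lengths up to a geometric scale. Jobs of the same rounded length can then be served from a stock of slots whose load is checked in advance. Seen from any one moment, the expected number of jobs left outside this stock is only polylogarithmic in $L$, and a union bound over them costs $\log\log L$.

The difficulty is that some jobs cannot be rounded, because they fit exactly between two congested steps. We let a convex program decide which jobs keep their exact intervals. Its optimality conditions imply that, in any one part of the future, these jobs essentially use only $O(\log\log L)$ of the $\log L$ length scales. Each such scale receives its own small reserve. The full proof is in Appendix A.

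### 4.2 Enforcing the Capacity

*Proof of Theorem 1.* We simulate a placement rule and accept some of its placements. The simulation is unaffected by which placements we accept. A request that has probability zero is placed where it asks to be.

It suffices to accept every request with probability *at least* $\alpha$. An extra rejection, with a probability depending on the job and its request, then makes the rate exact.

We use one observation throughout. For an integer $\omega$, the placements of the jobs with $P_i<\omega$ have load at most $\omega$. Indeed, the last such job to cover a step finds at most $\omega-1$ earlier placements there.

(a) Apply Lemma 6 with $\rho=m$, $\varepsilon=1/2$, $\delta=1/4$ and $F=2(1+\Lambda/m)^{1/12}$. Let $\omega>m$ be the least integer above the bound in (ii). Then
$$\omega=O\left(m\sqrt{1+\Lambda/m}+\frac{\Lambda+\ln m}{\ln(2+\Lambda/m)}\right)=O(m\,\varphi(m,L)).$$
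Kierstead and Trotter [16] gave an online algorithm that colors any sequence of intervals of load at most $\omega$ with at most $3\omega-2$ colors, so that intersecting intervals get different colors. Feed it the placements of the jobs with $P_i<\omega$. Choose a uniformly random set of $m$ colors out of $3\omega$ in advance, and accept the jobs that receive them. The accepted load is at most $m$, and each request is accepted with probability at least $\frac12\cdot\frac m{3\omega}$.

(b) First reject each job independently with probability $\varepsilon/2$, and treat its request as empty. Apply Lemma 6 with $\rho=(1-\varepsilon/2)m$, with $\varepsilon/40$ in place of $\varepsilon$, and with $\delta=\varepsilon/40$ and $F=1+\varepsilon/40$. The first term in (ii) is at most
$$e^{-0.35\varepsilon}m+3\le(1-\varepsilon/4)m+3.$$
The second term is $O\big(\varepsilon^{-2}\ln^2(1/\varepsilon)\ln(m\ln L/\varepsilon)\big)$. By the assumption on $m$, it is at most $\varepsilon m/4-5$ when $C$ is large. So $P_i\le m-2$ with probability at least $1-\delta$.

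Accept job $i$ if it is placed and $P_i<m$. This has probability at least $(1-\varepsilon/2)(1-2\delta)\ge1-\varepsilon$.

(c) The rule in (b) is not blind, because whether a job is dropped depends on its request. In Appendix B we take a much smaller $\delta$ and place the dropped jobs as well, which with high probability raises the peak by at most one. Acceptance then depends only on the peak and on independent coins. ∎

## 5 Conclusion

For on-demand jobs, one static price per time step is as good in the worst case as any online algorithm, up to a constant factor. It is nearly as good as hindsight once the pool has on the order of $\log\log L$ servers. The complexity can be kept inside the provider's scheduler, where customers do not see it. We have not optimized the constants or the running time. Several questions remain.

- Can static prices be near-optimal in dominant strategies with $O(\log\log L)$ servers, rather than the square of this number?
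- Can the factor $\varepsilon^{-3}$ be reduced to $\varepsilon^{-2}$, which is enough up to a logarithm when jobs cannot wait?
- Do the bounds survive when the provider has only a few samples of past demand, or when customers can delay their arrival strategically?

## A Proof of Lemma 6

Put
$$H=\lceil\log_2L\rceil+1,\qquad \eta=\varepsilon/5,\qquad \gamma=\varepsilon/(2H).$$
Then $(1+\eta)^4\le1+\varepsilon\le F$ and $1+2\varepsilon\le F^2$. An interval has *scale* $k$ if its length lies in $[2^k,2^{k+1})$. A *dyadic* interval is one of the form $[j2^a,(j+1)2^a)$.

### A.1 Tail bounds

Let $X$ be a sum of independent indicators with mean at most $\mu$. For $\theta\ge0$ we have $\mathbb Ee^{\theta X}\le\exp((e^\theta-1)\mu)$. Taking $\theta=\varepsilon$ and $\theta=\ln F$ gives, for $b\ge0$,
$$\Pr[X\ge(1+\varepsilon)\mu+b]\le e^{-\varepsilon^2\mu/4-\varepsilon b},\tag{1}$$
$$\Pr[X\ge F\mu+b]\le F^{-b}.\tag{2}$$

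**Claim 1.** *Consider independent random intervals, of which at most $\nu$ are nonempty in expectation. Let $X(u)$ be their load and $y(u)$ its mean. With probability at least $1-(2\nu+1)F^{-b}$, we have $X(u)\le F(y(u)+1)+b$ for all $u$.*

*Proof.* Give the boundary between $u$ and $u+1$ a weight equal to the expected number of intervals containing exactly one of these steps. The total weight is at most $2\nu$. Scan from left to right, and cut at a boundary whenever the weight accumulated since the last cut exceeds 1. This gives at most $2\nu+1$ parts, each of interior weight at most 1. The expected number of intervals meeting a part is at most $y(u)+1$ for every $u$ in that part. Apply (2) to each part. ∎

### A.2 Choosing which jobs to round

Call the integers $\lfloor(1+\eta)^j\rfloor$, $j\ge0$, *standard lengths*. Let $N_0=O(H/\varepsilon)$ be the number of them up to $2L$. The least standard length $\hat\ell\ge\ell$ satisfies $\hat\ell\le(1+\eta)\ell$.

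A request $[s,s+\ell)$ of job $i$ has the following *options*. Each option has an interval and a *footprint*, which is a function of time used only for accounting.

- For each $s'$ with $r_i\le s'\le s$, there is a *standard option* with interval $[s',s'+\hat\ell)$. Its footprint is the indicator of that interval.
- The *exact option* has interval $[s,s+\ell)$ and footprint
$$F\cdot\mathbf 1_{[s,s+\ell)}+\gamma\sum_{1\le a\le H:\ 2^a\ge\ell}\frac{\ell}{2^a}\,\mathbf 1_{[s-2^a,s)}.$$

A *plan* gives, for each job and each of its nonempty requests of positive probability, a distribution over the options. Let $\Phi(u)$ be the expected total footprint at $u$ under the plan.

Suppose first that the plan uses only exact options. A request that contributes at $u$ to the term with index $a$ lies inside $(u,u+2^{a+1})$. Such requests have expected total length at most $2^{a+1}\rho$. Hence
$$\Phi(u)\le F\rho+2\gamma H\rho=(F+\varepsilon)\rho.$$

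Now let $U$ be a finite set of at least two integers that supports all footprints, and let $\beta=\ln|U|/(\varepsilon\rho)$. Fix a plan that minimizes $\sum_{u\in U}e^{\beta\Phi(u)}$. Comparing it with the all-exact plan gives
$$\Phi(u)\le(F+2\varepsilon)\rho\le F^3\rho\quad\text{for all }u.\tag{3}$$

Put $w(u)=e^{\beta\Phi(u)}>0$. The *cost* of an option is the inner product of its footprint with $w$. By first-order optimality, every option used with positive probability has the least cost among the options of its request.

Each job draws an option from this plan, independently of the others. By (3), the intervals of the drawn options have expected load at most $F^3\rho$.

### A.3 Exact options use few scales

Put
$$q=\left\lfloor3+\frac{2\ln(2/\gamma)}{\ln F}\right\rfloor,\qquad d=\lceil\log_2(4/\eta)\rceil,\qquad N_1=1+H(2qH+1).$$
Let $\mathcal E_t$ be the set of intervals that some job arriving by time $t$ uses as an exact option with positive probability.

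**Claim 2.** *For every $t$, the interval $[t,t+2^H)$ can be partitioned into at most $N_1$ intervals, called pieces, so that the members of $\mathcal E_t$ contained in any one piece have at most $qd$ different scales.*

*Proof.* Make $\{t\}$ a piece. The rest is the union of the intervals $Z_a=[t+2^a,t+2^{a+1})$ for $0\le a<H$, which we treat separately. Write $\bar w(B)$ for the average of $w$ on an interval $B$. For $I\in\mathcal E_t$, let $c(I)$ be the cost of its exact option divided by $|I|$. Then $c(I)\ge F\bar w(I)$.

*Comparison with earlier intervals.* Let $I=[s,s+\ell)\in\mathcal E_t$, and let $B\subseteq[t,s)$ be an interval with $|B|\ge2\ell/\eta$. Then $|B|/\hat\ell\ge(1+\eta)/\eta$. So $B$ contains
$$\left\lfloor|B|/\hat\ell\right\rfloor\ge\frac{|B|}{(1+\eta)^2\ell}$$
disjoint intervals of length $\hat\ell$. Each is a standard option for a job that uses $I$ and arrives by time $t$. The cheapest of them costs at least as much as the exact option. Therefore
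$$c(I)\le(1+\eta)^2\,\bar w(B)\le\sqrt F\,\bar w(B).\tag{4}$$

*Chains are short.* For members of $\mathcal E_t$ contained in $Z_a$, write $I\prec I'$ if $I$ lies entirely before $I'$ and its scale exceeds that of $I'$ by at least $d$. In that case $|I|\ge2|I'|/\eta$, and (4) with $B=I$ gives $c(I')\le c(I)/\sqrt F$.

Consider a chain $I_1\prec\dots\prec I_j$ with $j\ge2$, and let $B_0=[t,t+2^a)$. Since $|B_0|\ge|I_1|$, inequality (4) gives $c(I_2)\le\sqrt F\,\bar w(B_0)$. Hence
$$c(I_j)\le F^{-(j-3)/2}\,\bar w(B_0).$$
On the other hand, the $2^{a+1}$ steps just before $I_j$ include all of $B_0$. The footprint term with index $a+1$ therefore gives $c(I_j)\ge\gamma\bar w(B_0)/2$. It follows that $j\le q$.

*The partition.* Let the *rank* of an interval be the length of the longest chain ending with it. For each rank and each scale that occur together, mark the last step of the earliest-ending interval with that rank and scale. There are at most $qH$ marks. Take as pieces the marked steps and the maximal unmarked intervals of $Z_a$.

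A piece consisting of one step admits only scale 0. Consider an unmarked piece $Q$ and a rank $j$. Let $k$ be the largest scale of a rank-$j$ interval contained in $Q$. The earliest-ending interval $I_0$ of rank $j$ and scale $k$ ends no later than $Q$ does. Its last step is marked, so $I_0$ lies entirely before $Q$. Any interval $I\subseteq Q$ in $\mathcal E_t$ of scale at most $k-d$ then satisfies $I_0\prec I$, and so has rank greater than $j$. Thus each of the at most $q$ ranks contributes at most $d$ scales to $Q$. ∎

### A.4 The rule and the proof of (i)

**Exact options.** Group the exact options by their scale $k$ and by the first multiple $z$ of $2^k$ that they contain. For a group $\Gamma$, let $y_\Gamma(u)$ be its expected load. Put
$$b_1=3+\varepsilon^{-1}\ln\frac{8}{\varepsilon^2\delta}.$$
A job that draws an option in $\Gamma$ is placed in its requested interval if the options of $\Gamma$ drawn so far, including its own, have load at most $(1+\varepsilon)y_\Gamma(u)+b_1$ at every step $u$. Otherwise it is dropped.

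Condition on the job's request and option, and let $X(u)$ be the load of the other jobs' options in $\Gamma$. All these intervals contain $z$, so $X$ and $y_\Gamma$ are nonincreasing for $u\ge z$. For $j\ge1$, let $u_j$ be the first step $u\ge z$ with $y_\Gamma(u)\le j$. A violation at some $u\ge z$ implies
$$X(u_j)\ge(1+\varepsilon)j+b_1-3\quad\text{for }j=\max(1,\lceil y_\Gamma(u)\rceil).$$
By (1), this has probability at most
$$\sum_{j\ge1}e^{-\varepsilon^2j/4-\varepsilon(b_1-3)}\le\frac4{\varepsilon^2}e^{-\varepsilon(b_1-3)}=\frac\delta2.$$
The side $u\le z$ is symmetric. So the job is dropped with probability at most $\delta$.

At most four groups of scale $k$ can cover a given step. Let $y_k(u)$ be the expected load of all exact options of scale $k$. Then the placed exact options of scale $k$ always have load at most
$$Fy_k(u)+4b_1.\tag{5}$$

**Standard options.** Consider a standard option of job $i$ that starts at $s'$. Its *cell* is the longest dyadic interval of length at most $2^H$ that contains $s'$ and no step before $r_i$. If the cell has length $2^a$, then
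$$s'<r_i+2^{a+1}.\tag{6}$$
For $a<H$ this follows from maximality, and for $a=H$ from $s'<r_i+L$. A *block* consists of all standard options with a given cell and a given length. Put
$$G=\lceil3/\delta\rceil,\qquad M=\lceil4\varepsilon^{-2}\ln(3/\delta)\rceil,\qquad M'=\lceil(1+\varepsilon)M\rceil\le F^2M.$$

Within a block, sort the triples (job, request, option) by the start time of the option. Lay them along a line as segments whose lengths are their probabilities. Cut the line into consecutive *batches* $1,2,\dots$ of length $M$, the last of which may be shorter. A job that realizes a triple picks a uniform point of its segment, and this point determines its batch. So the expected number of jobs in a batch is at most $M$, with equality except possibly for the last one.

Before any job arrives, choose $g^*$ uniformly from $\{1,\dots,G\}$. For each batch $g>g^*$ of each block, draw $M'$ independent *slots* from the distribution of the option intervals in batch $g-1$. Call the options in batches $g<g^*$ *direct*. Given $g^*$, let $y_D$ and $y_S$ be the expected loads of the direct options and of the slots. Slots are drawn only from batches numbered at least $g^*$, so (3) gives
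$$\sum_ky_k(u)+y_D(u)+y_S(u)\le\frac{M'}MF^3\rho\le F^5\rho.\tag{7}$$

Put
$$\nu=3F^5\rho+3(H+1)N_0GM,\qquad b_2=\frac{\ln\big(3N_1(2\nu+1)/\delta\big)}{\ln F}.$$
Let $X_{\ge\ell}(u)$ be the load of all drawn slots of length at least $\ell$, and let $y_{\ge\ell}(u)$ be its mean given $g^*$. A slot of length $\ell$ is *valid* if
$$X_{\ge\ell}(u)\le F(y_{\ge\ell}(u)+1)+b_2+1$$
at each of its steps $u$. By considering a shortest valid slot through $u$, we see that the valid slots always have load at most
$$F(y_S(u)+1)+b_2+1.\tag{8}$$

Condition on $g^*$ and on the position of one slot. Any slot that is at least as long and meets it contains its first or last step. By (7), there are at most $2F^5\rho\le\nu$ such other slots in expectation. Claim 1, applied to their intersections with our slot, shows that our slot is invalid with probability at most $\delta/3$.

A job with a standard option in batch $g$ is handled as follows.

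- If $g<g^*$, it is placed at the start of its option interval.
- If $g=g^*$, it is dropped.
- If $g>g^*$ and it is the $j$th job of its batch, it is placed at the start of the $j$th slot of the batch, provided that this slot exists and is valid. Otherwise it is dropped.

The third case gives a legal placement. The slot starts in the job's cell, hence not before $r_i$. It comes from the previous batch, hence starts no later than the job's option. It also has the length of that option.

Condition on the job's request, option and batch. The second case has probability at most $\delta/3$. By (1), at least $M'$ other jobs fall in the batch with probability at most $e^{-\varepsilon^2M/4}\le\delta/3$. The slots are independent of the jobs, so the assigned slot is invalid with probability at most $\delta/3$. This proves (i).

### A.5 Proof of (ii)

Fix $i$, let $t=r_i$, and condition on $g^*$. The placements of earlier jobs end before $t+2^H$, so it suffices to bound their load on each piece $Q$ from Claim 2. Let $A$ be the set of scales of the members of $\mathcal E_t$ contained in $Q$, so that $|A|\le qd$.

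Call the option drawn by a job $j<i$ *loose* if it meets $Q$ and is either direct, or exact with a scale outside $A$. There are three kinds of loose options.

- A loose exact option is not contained in $Q$, so it contains the first or last step of $Q$. There are at most $2F^3\rho$ of these in expectation.
- A loose direct option that starts by time $t$ contains $t$. There are at most $F^3\rho$ of these in expectation.
- Suppose a direct option starts after $t$ and its cell has length $2^a$. By (6), the cell meets $(t,t+2^{a+1})$, which leaves at most three cells for each $a$. So at most $3(H+1)N_0$ blocks are involved, each with at most $GM$ direct options in expectation.

The expected number of loose options is therefore at most $\nu$. They are independent across jobs. By Claim 1, except with probability $\delta/N_1$, their load at every $u\in Q$ is at most
$$F\Big(y_D(u)+\sum_{k\notin A}y_k(u)+1\Big)+b_2.\tag{9}$$

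Every placement of an earlier job that meets $Q$ lies in a loose option, in a placed exact option with scale in $A$, or in a valid slot of its own. Add (9), (8), and (5) for $k\in A$, and use (7). A union bound over the pieces shows that, with probability at least $1-\delta$,
$$P_i\le F^6\rho+2F+2b_2+1+4b_1qd.$$

Finally, $N_1(2\nu+1)/\delta\le F^5(\rho H/(\varepsilon\delta))^{O(1)}$, so $b_2=O(1+\lambda/\ln F)$. Also
$$q=O(1+\lambda/\ln F),\qquad d=O(\ln(1/\varepsilon)),\qquad b_1=O\big(\varepsilon^{-1}\ln(1/(\varepsilon\delta))\big).$$
This proves (ii). ∎

## B Proof of Theorem 1(c)

Let $H$ be as in Appendix A. Let $\kappa$ be the largest power of $1/2$ that is at most $\varepsilon/(4000H^2)$. Reject jobs at random and apply Lemma 6 as in part (b), but now with
$$\delta=\frac{\varepsilon\kappa}{200mH}.$$
The second term in (ii) becomes $O\big(\varepsilon^{-2}\ln(1/\varepsilon)\ln^2(m\ln L/\varepsilon)\big)$. Under condition (c), it is again at most $\varepsilon m/4-5$. So $P_i\le m-2$ with probability at least $1-\delta$.

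We now place the dropped requests too. A request $[s,s+\ell)$ of job $i$ has *class* $(a,j)$, where
$$2^{a-1}<s+\ell-r_i\le2^a,\qquad j=\lceil r_i/2^{a-3}\rceil.$$
Here $0\le a<H$. If $\kappa2^a\ge1$, the class has a *container*. This is a uniformly random dyadic interval of length $\kappa2^a$ inside $[j2^{a-3},(j+1)2^{a-3})$, chosen in advance and independently for each class. Otherwise its container is empty.

The dropped requests of a class are placed back to back in its container. A dropped request that does not fit is placed where it asks to be. These placements are legal: the container lies in $[r_i,r_i+2^{a-2})$, while a request that fits has $s>r_i+2^{a-1}-\kappa2^a>r_i+2^{a-2}$.

Let $P_i'$ be the peak when these additional placements are included, and let $t=r_i$. An earlier job of class $(a,j)$ can cover a step $u\ge t$ only if it arrived in $(t-2^a,t]$. So at most $9H$ classes are relevant to $P_i'$.

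The requests of one class lie in a common interval of length at most $2^{a+1}$. By Lemma 6(i), the dropped ones have expected total length at most $\delta m2^{a+1}$. By Markov's inequality, they fail to fit in the container with probability at most $2\delta m/\kappa$.

Two containers intersect with probability at most $8\kappa$, because the shorter one meets at most one of the $1/(8\kappa)$ possible positions of the longer one.

If all relevant classes fit in their containers and these containers are disjoint, then $P_i'\le P_i+1$. Hence
$$\Pr[P_i'\ge m]\le\delta+\frac{18H\delta m}{\kappa}+324H^2\kappa\le\frac\varepsilon2.$$

Accept job $i$ if it survives the initial random rejection and $P_i'<m$. Every request now has a placement, so this decision does not involve $R_i$. The accepted load is at most $m$, by the observation in Subsection 4.2. The acceptance probability is at least $(1-\varepsilon/2)^2\ge1-\varepsilon$, and an extra rejection with a probability depending only on $i$ makes it exactly $1-\varepsilon$. ∎

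A rejected job need not even submit its request. The simulation can use a fresh sample from the same distribution.

## C Proof of Theorem 3

Let
$$K=\left\lfloor\frac{\Lambda}{4m\ln(2+\Lambda/m)}\right\rfloor.$$
If $K<2$, then $\varphi(m,L)<9$ and an instance with one job suffices. Otherwise $\varphi(m,L)\le7K$, and we show that no algorithm obtains more than a $9/(2K)$ fraction of OPT.

**The instance.** Take a complete tree of height $h=mK$ in which every internal node has $K^2$ children. Its $N=K^{2h}$ leaves are at level 0 and are numbered $0,\dots,N-1$ from left to right. Every node except the root has a job, which appears independently with probability $1/K$. These $n\le2N$ jobs arrive at times $0,\dots,n-1$, level by level from the leaves upward.

Put $T_c=n(m+2)^c$. If the leaves below a node are $a,\dots,b-1$, its job has length $T_b-T_a$, deadline $T_b$ and value $(b-a)/N$.

Since $N\ge16^m$, we have $\ln T_N\le N^2$. Hence $\ln\ln T_N\le4mK\ln K\le\Lambda$, and all deadlines are at most $L$.

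**Feasible sets.** We claim that a set of jobs can be completed if and only if every leaf is covered by at most $m$ of them. If this condition holds, run each job in its interval $[T_a,T_b)$.

Conversely, suppose that $m+1$ completed jobs cover leaf $c$. Each of them is idle for at most $T_a\le T_c$ steps of $[0,T_b)$, and $T_b\ge T_{c+1}$. Even with preemption and migration, they therefore need at least
$$(m+1)(T_{c+1}-T_c)=(m+1)^2T_c>mT_{c+1}$$
server steps within $[0,T_{c+1})$, which is impossible.

**Offline welfare.** Accept every job that appears and has fewer than $m$ appearing jobs strictly above it. A leaf is then covered $\min(m,B)$ times, where $B$ is binomial with mean $m$ and variance at most $m$. The welfare is the average coverage of a leaf, so
$$\mathrm{OPT}\ge\mathbb E\min(m,B)=m-\tfrac12\mathbb E|B-m|\ge m-\tfrac12\sqrt m\ge m/2.$$

**Online welfare.** For a node $x$, let $D_x$ be the maximum, over the leaves below $x$, of the number of accepted jobs strictly below $x$ that cover the leaf. Let $\mu_k$ be the expected average of $D_x$ over the nodes of level $k$. Then $\mu_0=0$ and $\mu_h\le m$.

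Fix a node $y$ of level $k+1$. Let $D^*$ and $\bar D$ be the maximum and the average of $D_x$ over its children. Let $Z$ be the fraction of its children whose jobs appear. Let $Z'$ be the fraction whose jobs appear and that have $D_x<D^*$.

The children's values $D_x$ are fixed before level $k$ arrives. They are integers, so the fraction of children with $D_x<D^*$ is at most $D^*-\bar D$. Hence
$$\mathbb EZ'\le\frac1K\,\mathbb E(D^*-\bar D).$$

If the job of a child with $D_x=D^*$ is accepted, then $D_y=D^*+1$. Otherwise $D_y=D^*$. So the fraction of children whose jobs are accepted is at most
$$Z'+Z(D_y-D^*)\le Z'+\frac2K(D_y-D^*)+\left(Z-\frac2K\right)^+.$$
We have $(Z-2/K)^+\le\frac K4(Z-1/K)^2$ and $\operatorname{Var}Z\le K^{-3}$. The expected accepted fraction is therefore at most
$$\frac2K\,\mathbb E(D_y-\bar D)+\frac1{4K^2}.$$

The welfare from level $k$ equals the fraction of its nodes whose jobs are accepted. Averaging over $y$ and summing over the levels, the expected welfare is at most
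$$\sum_{k=0}^{h-1}\left(\frac2K(\mu_{k+1}-\mu_k)+\frac1{4K^2}\right)\le\frac{2m}K+\frac m{4K}\le\frac9{2K}\,\mathrm{OPT}.\qquad∎$$
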